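\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainquestion*}{Main Question}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\kind}[1]{\langle #1\rangle}
\newcommand{\refl}{\trianglerighteq}

\title[Linearity among the patterns of large cardinals]{Linearity and wellfoundedness among the patterns of large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamkins has asked for a broad, precisely defined class of assertions that are provably well-ordered by consistency strength. I provide one within the large cardinal hierarchy. Consider all sentences of first-order logic, or even of weak monadic second-order logic, about the ordinals with predicates for the inaccessible, Mahlo, weakly compact, measurable, strong, Woodin, supercompact and Vop\v enka cardinals. Each is either refutable or equiconsistent over $\ZFC$ with a large cardinal axiom in normal form, which can be computed from it, and these axioms are well-ordered by consistency strength. Thus Steel's conjecture on natural theories is a theorem for this language. If a huge cardinal is consistent, the order type is exactly $\omega^{\omega^{16}}$. All computably enumerable theories in the language are prewellordered by interpretability. Linearity is lost as soon as one may compare the sizes of two finite sets.
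\end{abstract}

\maketitle

Is there a theorem behind the linearity of the large cardinal hierarchy? The hypotheses that one meets in set theory seem always to be comparable in consistency strength, and never to descend forever. Steel \cite{Steel} has turned this experience into a deliberately informal conjecture: each natural extension of $\ZFC$ is equiconsistent with a large cardinal hypothesis, and the natural extensions are prewellordered by consistency strength. He adds that their consequences for the natural numbers, and higher up for the reals, are nested. Koellner \cite{Koellner} makes the corresponding claim about interpretability.

Hamkins \cite{Hamkins} has shown how much rests here on the word ``natural.'' There are incomparable pairs already among the assertions that there are $n$ inaccessible cardinals, once $n$ may be named by a computation; see also \cite{HS}. He argues further that our evidence may be biased, since forcing and inner models could not detect an incomparability if one were present. His article ends by challenging the believers in linearity to replace the word with a definition, and to produce a broad class of assertions that really is well-ordered.

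A list of axioms, each designed to exceed the last, would not be much of an answer. We should be free to combine our hypotheses, to quantify, and above all to negate. But this is dangerous, for even in arithmetic there is a sentence incomparable with its own negation.

\begin{mainquestion*}
Is there a language, closed under the connectives and quantifiers, in which one can speak of measurable, Woodin and supercompact cardinals, and all of whose sentences are prewellordered by consistency strength over $\ZFC$?
\end{mainquestion*}

The positive results known to me are of two sorts. Some change the objects or the order. Montalb\'an and Walsh \cite{MW} study monotone operators on theories, and Pakhomov and Walsh \cite{PW} and Walsh \cite{Walsh} study $\Pi^1_1$-reflection strength, in the latter case with an oracle for $\Sigma^1_1$ truth. Others keep consistency strength but treat theories of arithmetic generated by reflection principles. The prototype is the closed fragment of Japaridze's provability logic, analyzed by Ignatiev \cite{Ignatiev} and Beklemishev \cite{Beklemishev}. Recently Pakhomov and Lazar \cite{PL} have prewellordered such a family of subsystems of bar induction. These families lie far below $\ZFC$.

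I shall answer the question affirmatively, for ordinary consistency strength and for actual large cardinals.

\begin{definition}
A \emph{pattern sentence} is a sentence about the ordinals, with quantifiers over ordinals and over finite sets of ordinals, using equality, membership, the order $<$, and unary predicates for the inaccessible, Mahlo, weakly compact, measurable, strong, Woodin, supercompact and Vop\v enka cardinals.
\end{definition}

One can say, for example, that there are infinitely many Woodin cardinals with a measurable above them, that there is a Woodin limit of Woodin cardinals, or that there is a supercompact limit of supercompact cardinals. One can also say that there is a last strong cardinal, and that above it every Mahlo cardinal is followed by an odd finite number of inaccessible cardinals before the next Mahlo cardinal.

Write $\psi\refl\varphi$ if $\ZFC+\psi$ proves that $\varphi$ holds either in $V$ or in $V_\theta$ for some inaccessible $\theta$. This relation is transitive. It yields an interpretation of $\ZFC+\varphi$ in $\ZFC+\psi$, and so a finitary proof of $\Con(\ZFC+\psi)\to\Con(\ZFC+\varphi)$.

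\begin{maintheorem*}
There is a computable family of first-order pattern sentences, the \emph{normal axioms}, computably well-ordered in type $\omega^{\omega^{16}}$, with the following properties.
\begin{enumerate}
\item If $\Phi<\Psi$ are normal axioms, then $\ZFC+\Psi$ proves that $\Phi$ holds in $V_\theta$ for some inaccessible $\theta$.
\item There is an algorithm which, given a pattern sentence $\varphi$, either reports correctly that $\ZFC$ refutes $\varphi$, or returns a normal axiom $\Phi$ with $\varphi\refl\Phi\refl\varphi$.
\end{enumerate}
Consequently the pattern sentences are prewellordered by consistency strength over $\ZFC$. If $\ZFC$ with a huge cardinal is consistent, then the consistent pattern sentences have exactly $\omega^{\omega^{16}}$ many strengths, and it is decidable which pattern sentences are theorems of $\ZFC$.
\end{maintheorem*}

The normal axioms are plain existence assertions about large cardinals, so both clauses of Steel's conjecture hold for this language. In particular, no method whatever will find an incomparable pair here.

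The proof takes as given the classical reflection relations among the eight notions. Its task is to show that these survive all logical combination. There are two obstacles. The first is that a model of $\ZFC$ may contain a nonstandard number of cardinals of any given sort, which is just what drives the examples of Hamkins. The second is that strongness and supercompactness are not local, so that passing from $V$ to $V_\theta$ changes the pattern below $\theta$.

The normal axioms are built from iterated limit operations that go back to Mahlo, and they resemble Beklemishev's worms. To reduce arbitrary sentences to them I use the composition method for well-orders \cite{Buchi,DMT,Shelah}, in the algebraic form of Wilke \cite{Wilke} and Bedon and Carton \cite{BC}.

\section{Sixteen grades of ordinals}

Give each ordinal $\alpha$ a \emph{grade} $g(\alpha)$ according to the following table, using the rightmost column that applies.
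\begin{center}\small
\begin{tabular}{l|ccccccc}
 & other & inacc. & Mahlo & w.\ comp. & meas. & strong & supercomp.\\ \hline
not Woodin & 0&1&2&3&4&\textbf{5}&\\
Woodin, not Vop\v enka & &&6&7&8&\textbf{9}&\textbf{10}\\
Vop\v enka & &&11&12&13&\textbf{14}&\textbf{15}
\end{tabular}
\end{center}
The empty cells cannot occur, since supercompact cardinals and Vop\v enka cardinals are Woodin, and Woodin cardinals are Mahlo \cite{Kanamori,Perlmutter}. The grade determines all eight predicates and is determined by them. The boldface grades are those of strong cardinals, and I call the others \emph{local}. Let $N=16$ be the number of grades and $s=5$ the least grade of a strong cardinal. Write $g^{V_\theta}$ for the grade as computed in $V_\theta$.

The next lemma collects what is needed about large cardinals.

\begin{lemma}\label{L.classical}\
\begin{enumerate}
\item $g(\alpha)>0$ if and only if $\alpha$ is inaccessible. If $c$ is local, then whether $g(\alpha)\geq c$ depends only on $V_{\alpha+\omega}$.
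\item If $\theta>\alpha$ is inaccessible, then $g^{V_\theta}(\alpha)\geq g(\alpha)$, and if $\alpha$ is strong, it remains so in $V_\theta$. If $\theta$ is strong or a limit of strong cardinals, then $V_\theta\prec_{\Sigma_2}V$; if such a $\theta$ is inaccessible, then $g^{V_\theta}=g\restriction\theta$.
\item If $g(\kappa)>c$, then $\{\beta<\kappa\mid g^{V_\kappa}(\beta)\geq c\}$ is stationary in $\kappa$. If $g(\kappa)>s$, then $V_\kappa$ has unboundedly many strong cardinals.
\end{enumerate}
\end{lemma}

\begin{proof}
The facts used are standard; see \cite[\S\S6, 22--26]{Kanamori}. For local $c$, the condition $g(\alpha)\geq c$ is a Boolean combination of the six predicates other than strongness and supercompactness, and these depend only on $V_{\alpha+2}$. Strongness and supercompactness are $\Pi_2$ properties, which pass down to $V_\theta$ for inaccessible $\theta$, and strong cardinals are $\Sigma_2$-correct. This gives (1) and (2).

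For (3) we may assume $g(\kappa)=c+1$. Grades $1$ and $2$ are immediate. A Woodin cardinal $\kappa$ has stationarily many $\beta$ that are strong in $V_\kappa$, and a Vop\v enka cardinal has stationarily many that are extendible, hence supercompact, in $V_\kappa$. This handles grades $6$ and $11$ and the last assertion.

In the remaining cases we must move one column to the left in the same row. Being Mahlo, Woodin or Vop\v enka is $\Pi^1_1$ over $V_\kappa$, so these properties reflect stationarily from a weakly compact cardinal. In the last three columns it suffices to find $j:V\to M$ with critical point $\kappa$, such that $\kappa$ has the property of the preceding column in $M_{j(\kappa)}$; the row is preserved since $V_{\kappa+1}\subseteq M$. If $\kappa$ is measurable, use any ultrapower by a measure on $\kappa$. If $\kappa$ is strong, take $V_{\kappa+2}\subseteq M$. If $\kappa$ is supercompact, take $M$ closed under $2^\kappa$-sequences. Then the $(\kappa,j(\kappa))$-extender derived from $j$ lies in $M$, and its restrictions make $\kappa$ strong in $M_{j(\kappa)}$.
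\end{proof}

By (2) and (3), the least strong cardinal above any ordinal has grade exactly $s$.

\section{A well-ordered scale of normal axioms}\label{S.scale}

The lemmas of this section are schemes of $\ZFC$, with one instance for each choice of the ordinal notations involved. It is convenient to adjoin a point $\infty$ above all the ordinals, with $g(\infty)=1$. For a class $X$, let $X'$ consist of the nonzero $\alpha\leq\infty$ in which $X\cap\alpha$ is unbounded, and let
$$X^{[c]}=\{\alpha\in X'\mid g(\alpha)\geq c\}.$$
Lemma \ref{L.classical} gives the following principle.
\begin{itemize}
\item[$(*)$] Suppose $\alpha\in X'$ and $g(\alpha)>c$. If $c$ is local, or $\alpha$ is a limit of strong cardinals, then $\alpha\in(X^{[c]})'$.
\end{itemize}
Indeed, $X'\cap\alpha$ is club in $\alpha$, and under either hypothesis the stationary set of lemma \ref{L.classical}(3) consists of points of true grade at least $c$. For $\alpha=\infty$, the principle says only that an unbounded class has unboundedly many limit points.

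For $\xi=\omega^{c_1}+\dots+\omega^{c_p}<\omega^N$, with $c_1\geq\dots\geq c_p$, put $X_\xi=X^{[c_1]\cdots[c_p]}$, and put $X_0=X$. Call $\xi$ \emph{local} if all its exponents are local grades. We use two families:
\begin{itemize}
\item $A_\xi$ for local $\xi$, where $A=\Ord$;
\item $S_\eta$ for arbitrary $\eta<\omega^N$, where $S$ is the class of strong cardinals.
\end{itemize}
For instance, $A_{\omega^6}$ is the class of Woodin cardinals, and $A_{\omega^6\cdot2}$ is the class of Woodin limits of Woodin cardinals. On passing to $V_\theta$ with $\theta$ inaccessible, $A_\xi\cap\theta$ is unchanged and $S_\eta\cap\theta$ can only grow.

\begin{lemma}\label{L.sum}
Let $X$ be $A$ or $S$, with all indices and exponents local in the case of $A$. Then $X_{\xi+\omega^c}=(X_\xi)^{[c]}$. If $\xi<\zeta$, then $X_\zeta\subseteq X_\xi'$.
\end{lemma}

\begin{proof}
The sum $\xi+\omega^c$ absorbs the terms of $\xi$ with exponent $d<c$. Correspondingly, $Y^{[d][c]}=Y^{[c]}$ for each $Y$ in the family: one inclusion is trivial and the other is $(*)$. For the second claim, write $\zeta=\xi+\omega^{d_1}+\dots+\omega^{d_q}$ and apply the first.
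\end{proof}

\begin{lemma}\label{L.strong}
Suppose $\beta<\infty$ is strong or a limit of strong cardinals, and $A_\xi$ has a point $\alpha$ with $\beta\leq\alpha\leq\infty$. Then $\beta\in A_\xi'$.
\end{lemma}

\begin{proof}
We may assume that $\beta$ is strong and $\xi>0$. Suppose first that $\beta<\alpha<\infty$. For each $\gamma<\beta$, the statement that $A_\xi$ has a point above $\gamma$ is $\Sigma_2$, and so holds in $V_\beta$.

Otherwise write $\xi=\xi_0+\omega^c$. Then $\beta\in A_{\xi_0}'$, directly if $\alpha=\beta$, and by the first case if $\alpha=\infty$. Also $g(\beta)\geq c$, and in fact $g(\beta)>c$, since $c$ is local and $g(\beta)$ is not. Now apply $(*)$.
\end{proof}

The two families must be interleaved. For $\eta<\omega^N$, let $t(\eta)$ be the larger of $s$ and the leading exponent of $\eta$, with $t(0)=s$. Let $u(\eta)$ be the least local grade above $t(\eta)$, or $N$ if there is none.

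\begin{lemma}\label{L.ceiling}
If $\alpha\in S_\eta\cap A_\xi'$, then $\alpha\in A_\zeta'$ for every local $\zeta<\xi+\omega^{u(\eta)}$.
\end{lemma}

\begin{proof}
Let $d$ be the greatest local grade with $d\leq t(\eta)$. Then $\zeta\leq\xi+\omega^d\cdot n$ for some finite $n$. Consider the ordinals $\beta\leq\alpha$ that are strong or limits of strong cardinals and have grade at least $t(\eta)$. By lemma \ref{L.sum}, $\alpha$ is one of them or a limit of them.

Each such $\beta$ lies in $A_\xi'$, by hypothesis or by lemma \ref{L.strong}. If $\beta\in A_{\xi+\omega^d\cdot i}'$, then $\beta\in A_{\xi+\omega^d\cdot(i+1)}$ because $g(\beta)\geq d$, and hence $\beta\in A_{\xi+\omega^d\cdot(i+1)}'$ by lemma \ref{L.strong}. By induction each such $\beta$ lies in $A_\zeta'$, and therefore so does $\alpha$.
\end{proof}

\begin{definition}
A \emph{local kind} is a local ordinal $\xi$, and its \emph{points} are the members of $A_\xi$. A \emph{strong kind} is a pair $\kind{\xi,\eta}$ with $\xi$ local and $\eta<\omega^N$. Its points are the members of $S_\eta\cap A_\xi'$, and its \emph{ceiling} is $\xi+\omega^{u(\eta)}$. Two strong kinds with the same ceiling and the same $\eta$ are identified; by lemma \ref{L.ceiling} they have the same points.

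Local kinds are ordered as ordinals. Strong kinds are ordered first by ceiling and then by $\eta$. A local kind is below a strong kind if it is less than the ceiling, and is otherwise above it.
\end{definition}

This is a well-order, in which the strong kinds with ceiling $h$ come just before the local kind $h$, or at the very end if $h=\omega^N$. The kind $\kind{\xi,\eta}$ is above $\xi$, is nondecreasing in $\xi$, and is strictly increasing in $\eta$. A $K$-point below an inaccessible $\theta$ remains a $K$-point in $V_\theta$.

\begin{lemma}\label{L.kinds}
Suppose $K<L$ are kinds, $\alpha\leq\infty$ is an $L$-point, and $\gamma<\alpha$.
\begin{enumerate}
\item If $K$ is local, or $K$ and $L$ are strong kinds with the same ceiling, then $\alpha$ is a limit of $K$-points.
\item Otherwise, there is an inaccessible $\lambda\in(\gamma,\alpha]$ such that $V_\lambda$ has unboundedly many $K$-points.
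\end{enumerate}
\end{lemma}

\begin{proof}
For local $K$, use lemma \ref{L.sum} or lemma \ref{L.ceiling}. So let $K=\kind{\xi,\eta}$, with ceiling $h$. If $L$ is a strong kind with the same ceiling, then $\alpha\in S_\eta'$ by lemma \ref{L.sum} and $\alpha\in A_\xi'$ by lemma \ref{L.ceiling}. The points of $S_\eta$ below $\alpha$ are then $K$-points by lemma \ref{L.strong}.

In the remaining case, $h$ is a local kind and $h\leq L$. By (1) there is an $h$-point $\lambda\in(\gamma,\alpha]$. Thus $\lambda\in A_\xi'$ and $g(\lambda)\geq u(\eta)>t(\eta)$; in particular $\lambda<\infty$. By lemma \ref{L.classical}(3), the strong cardinals of $V_\lambda$ are unbounded in $\lambda$, and in $V_\lambda$ each operation $X\mapsto X^{[c]}$ with $c\leq t(\eta)$ preserves unboundedness. So $V_\lambda$ has unboundedly many points of $S_\eta$. These are $K$-points there, by lemma \ref{L.strong} applied in $V_\lambda$.
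\end{proof}

Call a kind \emph{terminal} if it has the form $\xi+\omega$ or $\kind{\xi,\eta+\omega}$. An ordinal $\theta$ of terminal kind $K$ is inaccessible, and in $V_\theta$ the point $\infty$ has kind $K$.

\begin{definition}
A \emph{normal axiom} is a nonempty finite sequence $\Phi=(K_1,\dots,K_p)$ of kinds, with $K_1\geq\dots\geq K_p$ and $K_p$ terminal. It asserts that there are $0<\alpha_1<\dots<\alpha_p=\infty$ such that each $\alpha_i$ is a $K_i$-point. Normal axioms are ordered lexicographically, with proper initial segments counting as smaller.
\end{definition}

Each normal axiom is a first-order pattern sentence. The least is $(\omega)$, which is trivially true. Here are some others, in increasing order.
\begin{center}\small
\begin{tabular}{ll}
$(\omega,\ \omega)$ & an inaccessible cardinal\\
$(\kind{0,0},\ \omega)$ & a strong cardinal\\
$(\omega^6+1,\ \omega^4,\ \omega)$ & infinitely many Woodin cardinals below a measurable\\
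$(\omega^6+\omega)$ & a proper class of Woodin cardinals\\
$(\kind{\omega^6,0},\ \omega^6,\ \omega)$ & a strong cardinal below a Woodin cardinal\\
$(\omega^6\cdot2,\ \omega)$ & a Woodin limit of Woodin cardinals\\
$(\kind{0,\omega^{10}},\ \omega)$ & a supercompact cardinal
\end{tabular}
\end{center}

\begin{lemma}\label{L.place}
Suppose $\alpha\leq\infty$ is an $L$-point, $\gamma<\alpha$, and $\Phi=(K_1,\dots,K_p)$ is a normal axiom with $K_1<L$. Then there is an inaccessible $\theta\in(\gamma,\alpha)$ such that $V_\theta$ satisfies $\Phi$ with all witnesses above $\gamma$.
\end{lemma}

\begin{proof}
We use induction on $p$. By lemma \ref{L.kinds} we may assume that $\alpha$ is a limit of $K_1$-points, working if necessary inside $V_\lambda$ with its $\infty$ in place of $\alpha$. Choose a $K_1$-point $\beta\in(\gamma,\alpha)$. If $p=1$, take $\theta=\beta$.

Otherwise, note that $\alpha$ has kind $\xi+1$ if $K_1=\xi$, and kind $\kind{\xi,\eta+1}$ if $K_1=\kind{\xi,\eta}$. This kind is above $K_2$. By induction there is $\theta\in(\beta,\alpha)$ such that $V_\theta$ satisfies $(K_2,\dots,K_p)$ with witnesses above $\beta$, and $\beta$ is still a $K_1$-point there.
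\end{proof}

\begin{theorem}\label{T.scale}
If $\Phi<\Psi$ are normal axioms, then $\ZFC+\Psi$ proves that $\Phi$ holds in $V_\theta$ for some inaccessible $\theta$. The normal axioms have order type $\omega^{\omega^N}$.
\end{theorem}

\begin{proof}
Let $\alpha_1<\alpha_2<\cdots$ witness $\Psi$, and put $\alpha_0=0$. If $\Phi$ is a proper initial segment of $\Psi$, of length $p$, take $\theta=\alpha_p$. Otherwise, let $i$ be the first place where they differ. Apply lemma \ref{L.place} to the part of $\Phi$ from place $i$ on, with $\gamma=\alpha_{i-1}$ and $\alpha=\alpha_i$. The earlier witnesses persist to $V_\theta$.

For the order type, let $o(e)$ be the type of the kinds below $\omega^e$, for $e$ local, and let $o(N)$ be the type of all kinds. Suppose $d<e$ are consecutive among these values. The kinds counted by $o(e)$ form $\omega$ copies of those counted by $o(d)$, followed by the strong kinds with ceiling $\omega^e$, which have type at most $\omega^e$. Inductively $o(e)\leq\omega^e\cdot2$. At the last step $d=N-3$, and the final block has type exactly $\omega^N$, so $o(N)=\omega^N$.

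The weakly decreasing finite sequences of kinds therefore have type $\omega^{\omega^N}$. So do those with all entries at least $\omega$, and these embed into the normal axioms by appending the entry $\omega$.
\end{proof}

\section{What a sentence can see}\label{S.words}

Fix a quantifier rank $k$. A \emph{word} is a nonempty well-ordered sequence of grades, and its \emph{type} is the set of weak monadic sentences of rank at most $k$ that it satisfies. I write $\tp(\gamma,\alpha)$ and $\tp(\gamma,\alpha]$ for the types of the words formed by the grades of the ordinals in these intervals. The truth of the pattern sentences of rank at most $k$ is decided by $\tp(V)=\tp(0,\infty)$; omitting the ordinal $0$ does not change the word up to isomorphism.

I use the following standard facts \cite{Buchi,Shelah,BC}. The set $\T$ of types is finite. The type of a finite or $\omega$-indexed concatenation is determined by the types of its factors. So $\T$ is a semigroup with an operation $x\mapsto x^\omega$, satisfying
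$$xx^\omega=x^\omega,\qquad (x^n)^\omega=x^\omega,\qquad (xy)^\omega=x(yx)^\omega.$$
This finite algebra is computable from $k$. The algorithm is verified in $\ZFC$, and so $\ZFC$ proves that the computed tables are the right ones. By the reflection theorem, the rule for products also applies when the last factor has length $\Ord$. I identify a grade with the type of the corresponding one-letter word, and fix $\ell\geq1$ such that $x^\ell=x^{2\ell}$ for every $x\in\T$.

Write $x\preceq y$ if $x=y$ or $x=yz$ for some $z$, and $x\sim y$ if $x\preceq y\preceq x$. This is Green's relation $\mathcal R$, and it is preserved by multiplication on the left. Call a grade $c$ \emph{harmless} for a type $b$ if
$$b^\omega c\,b\sim b.$$
The next lemma says that harmless grades cannot be seen from a limit, however they are arranged.

\begin{lemma}\label{L.word}
Let $w$ be a word of limit length, possibly $\Ord$, and let $Y$ be a closed unbounded class of its positions. Suppose that $\tp(\beta,\alpha]=b$ whenever $\alpha$ is the least member of $Y$ above $\beta$, where $\beta$ is any position or the left end of $w$. Suppose also that every limit point of $Y$ in $w$ carries a grade harmless for $b$. Then $w$ has type $b^\omega$.
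\end{lemma}

\begin{proof}
Apart from well-orderedness, which passes to substructures, the hypotheses and the conclusion are weak monadic statements about $(w,Y)$. By reflection and the L\"owenheim--Skolem theorem we may assume that $w$ is countable, and we argue by induction on its length.

If $Y$ has no limit point in $w$, the claim is immediate. Otherwise some grade $c$ is harmless. Then $b\preceq b^\omega cb\preceq bb\preceq b$, so $bb\sim b$.

Call $y$ \emph{stable} if $y\sim b$ and $yb\sim b$. Then $b$ is stable. If $y$ is stable, then all its powers are equivalent to $b$, since inductively $y\,y^n\sim yb\sim b$. Thus $p=y^\ell$ and $q=b^\ell$ are equivalent idempotents, so $qp=p$ and $pq=q$. Hence
$$y^\omega=p^\omega=(qp)^\omega=q(pq)^\omega=q^\omega=b^\omega.$$

I claim that $y=\tp(\beta,\alpha]$ is stable whenever $\beta<\alpha\in Y$. Since $y\preceq b$, it suffices to prove $yb\sim b$, and we use induction on $\alpha$.
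\begin{itemize}
\item If $\alpha$ is the first point of $Y$ above $\beta$, then $y=b$.
\item If $\alpha$ has an immediate predecessor in $Y$ above $\beta$, then $y=xb$ with $x$ stable, and $yb=xbb\sim xb\sim b$.
\item If $\alpha$ is a limit point of $Y$, then $(\beta,\alpha)$ is a shorter word satisfying the hypotheses. So $y=b^\omega c$ with $c$ harmless, and $yb\sim b$.
\end{itemize}

By Ramsey's theorem, there is a cofinal $\omega$-sequence in $Y$ whose consecutive intervals all have the same type $y$. So $w$ has type $xy^\omega$ with $x$ and $y$ stable, and $xy^\omega=xb^\omega=xx^\omega=x^\omega=b^\omega$.
\end{proof}

Given one of the families $X\in\{A,S\}$ and a type $b$, define the \emph{sequence of $X$ over $b$} as follows. Start with $\xi_0=0$ and $b_0=b$. Let $c_m$ be the least grade that is not harmless for $b_m$, considering only local grades if $X=A$. If there is none, stop. Otherwise put
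$$\xi_{m+1}=\xi_m+\omega^{c_m},\qquad b_{m+1}=b_m^\omega c_m.$$
The process does stop. Indeed,
$$b_{m+2}\preceq b_{m+1}b_{m+1}\preceq b_m^\omega c_mb_m\preceq b_m,$$
and the last inequality is strict by the choice of $c_m$, while $\T$ is finite.

\begin{lemma}\label{L.saturate}
Let $\gamma<\delta\leq\infty$. Suppose that for every $\beta\in[\gamma,\delta)$, the least point $\alpha$ of $X$ above $\beta$ is below $\delta$ and $\tp(\beta,\alpha]=b$. If $X=A$, suppose also that $(\gamma,\delta)$ contains no strong cardinal. If $X_{\xi_m}$ is unbounded in $\delta$, and either $m$ is the last index or $X_{\xi_{m+1}}$ misses $(\gamma,\delta)$, then $\tp(\gamma,\delta)=b_m^\omega$.
\end{lemma}

\begin{proof}
We show by induction on $m$ that $\tp(\beta,\alpha]=b_m$ whenever $\gamma\leq\beta<\alpha<\delta$ and $\alpha$ is the least point of $X_{\xi_m}$ above $\beta$. For $m=0$ this is the hypothesis.

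Assume it for $m$. Let $\gamma\leq\beta<\alpha\leq\delta$ with $\alpha\in X_{\xi_m}'$, and suppose that $m$ is last or that $X_{\xi_{m+1}}$ misses $(\beta,\alpha)$. By lemma \ref{L.sum} and the choice of $c_m$, every limit point of $X_{\xi_m}$ in $(\beta,\alpha)$ has a grade harmless for $b_m$. Lemma \ref{L.word}, applied to the closure of $X_{\xi_m}$, gives $\tp(\beta,\alpha)=b_m^\omega$.

Taking $(\beta,\alpha)=(\gamma,\delta)$ gives the conclusion of the lemma. Taking instead $\alpha<\delta$ to be the least point of $X_{\xi_{m+1}}$ above $\beta$, we have $g(\alpha)=c_m$ by $(*)$. So $\tp(\beta,\alpha]=b_{m+1}$, which completes the induction.
\end{proof}

From now on, $(\xi_m,b_m)$ is the sequence of $A$ over the one-letter type $0$. For each $m$, let $(\eta_{m,j},b_{m,j})$ be the sequence of $S$ over $b_m^\omega s$. Let $\Xi$ be the finite set of all the $\xi_m$, and $H$ the finite set of all the $\eta_{m,j}$. Both contain $0$.

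Let $K\neq0$ be a kind. Let $\eta$ be its second coordinate if $K$ is a strong kind, and $\eta=0$ if $K$ is local. Let $m$ be greatest with $\xi_m<K$, and if $\eta>0$, let $j$ be greatest with $\eta_{m,j}<\eta$. Define
$$\tau(K)=\begin{cases}b_m^\omega&\text{if }\eta=0,\\ b_{m,j}^\omega&\text{if }\eta>0.\end{cases}$$
Let $c(K)$ be the last exponent of $K$ if $K$ is local, the last exponent of $\eta$ if $\eta>0$, and $s$ otherwise. Put $\sigma(K)=\tau(K)\,c(K)$, and let $\sigma(0)$ be the one-letter type $0$.

Say that $(\gamma,\alpha)$ is \emph{$K$-tight} if $\alpha\leq\infty$ is a $K$-point, and the interval meets no $A_\xi$ with $\xi\in\Xi$ and $\xi\geq K$, and no $S_\zeta$ with $\zeta\in H$ and $\zeta\geq\eta$.

\begin{lemma}\label{L.tight}
Let $K\neq0$ be a kind.
\begin{enumerate}
\item A $K$-tight interval has type $\tau(K)$.
\item Suppose $\alpha\leq\infty$ is the least $K$-point above $\gamma$, and $(\gamma,\alpha)$ meets no $A_\xi$ with $\xi\in\Xi$ and $\xi>K$. Then $(\gamma,\alpha)$ is $K$-tight. If $\alpha<\infty$, then $\tp(\gamma,\alpha]=\sigma(K)$.
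\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $(\gamma,\alpha)$ be $K$-tight. By lemma \ref{L.kinds}(1), $A_{\xi_m}$ is unbounded in $\alpha$, and by tightness the next class of that sequence, if any, misses the interval. If $\eta=0$, then the interval contains no strong cardinal, and lemma \ref{L.saturate} applies.

Suppose $\eta>0$. For $\beta\in[\gamma,\alpha)$, the least strong cardinal $\kappa$ above $\beta$ is below $\alpha$, has grade $s$, and lies in $A_{\xi_m}'$ by lemma \ref{L.strong}. So $\tp(\beta,\kappa]=b_m^\omega s$ by lemma \ref{L.saturate}. Moreover, $S_{\eta_{m,j}}$ is unbounded in $\alpha$, and the next class of its sequence, if any, misses the interval. A second application of lemma \ref{L.saturate}, now to the family $S$, gives the type $b_{m,j}^\omega$.

For (2), observe that $S_\eta$ misses $(\gamma,\alpha)$. For by lemma \ref{L.strong}, a point of $S_\eta$ in this interval would be a $K$-point if $K$ is a strong kind, and a limit of $K$-points if $K$ is local. By lemma \ref{L.sum}, every $S_\zeta$ with $\zeta\geq\eta$ also misses the interval. If $K$ is local, then $A_K$ misses it by the choice of $\alpha$. So it is $K$-tight.

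Finally, suppose $\alpha<\infty$. If $K=\kind{\xi,0}$, then $\alpha$ is the least strong cardinal above $\gamma$ and has grade $s$. In the other cases $g(\alpha)\geq c(K)$, and a strict inequality would, by $(*)$, put a point of $A_K$ or of $S_\eta$ into the interval. So $g(\alpha)=c(K)$.
\end{proof}

\section{Every pattern sentence has a normal form}

To a normal axiom $\Phi=(K_1,\dots,K_p)$ assign the type
$$\tau(\Phi)=\sigma(K_1)\cdots\sigma(K_{p-1})\,\tau(K_p),$$
which is computable from $\Phi$ and $k$. I shall show that a universe which only just satisfies $\Phi$ has this type, and then that every universe looks like one of these.

\begin{theorem}\label{T.minimal}
$\ZFC$ proves: if $\Phi$ holds, but fails in $V_\theta$ for every inaccessible $\theta$, then $\tp(V)=\tau(\Phi)$.
\end{theorem}

\begin{proof}
Put $\alpha_0=0$, and let $\alpha_i$ be the least $K_i$-point above $\alpha_{i-1}$. Since $\Phi$ holds, these exist and $\alpha_{p-1}<\infty$. We have $\alpha_p=\infty$, since otherwise $\Phi$ would hold in $V_{\alpha_p}$.

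No $A_\xi$ with $\xi\in\Xi$ and $\xi>K_i$ has a point above $\alpha_{i-1}$. For otherwise lemma \ref{L.place} would give a $V_\theta$ satisfying $(K_i,\dots,K_p)$ with witnesses above $\alpha_{i-1}$, and hence satisfying $\Phi$. By lemma \ref{L.tight}, therefore, $\tp(\alpha_{i-1},\alpha_i]=\sigma(K_i)$ for $i<p$, the case $K_i=0$ being trivial, and $\tp(\alpha_{p-1},\infty)=\tau(K_p)$.
\end{proof}

\begin{theorem}\label{T.decompose}
One can compute from $k$ a finite set $\mathcal P$ of normal axioms such that $\ZFC$ proves: some $\Phi\in\mathcal P$ is true and has $\tau(\Phi)=\tp(V)$.
\end{theorem}

\begin{proof}
Argue in $\ZFC$. We cut $(0,\infty)$ into finitely many consecutive pieces and label each with a kind. Each piece includes its right endpoint, unless that is $\infty$. Throughout, $\gamma$ denotes the latest cut, initially $0$.

\smallskip\noindent\emph{The cuts.}
To \emph{run through} a class $Y$ meeting $(\gamma,\infty)$ is to do the following. If $Y$ has a limit point in $(\gamma,\infty]$, then it has a greatest one, and we cut there, making a \emph{long} piece. Only finitely many points of $Y$ remain, and we cut at each, making \emph{short} pieces.

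The cuts are made in phases. At the start of a phase, let $\xi\in\Xi$ be greatest such that $A_\xi$ meets $(\gamma,\infty)$. As long as there is $\eta\in H$ for which $S_\eta\cap A_\xi'$ meets $(\gamma,\infty)$, take the greatest such $\eta$ and run through that class. After that, run through $A_\xi$ if it still meets $(\gamma,\infty)$. This ends the phase. Each run exhausts its class, so there are at most $|\Xi|(|H|+1)$ runs. Since $A_0$ is unbounded, the process reaches $\infty$, where it stops.

\smallskip\noindent\emph{The labels.}
Consider the phase of $\xi$. The pieces of the run through $A_\xi$ contain no strong cardinal, since by lemma \ref{L.strong} such a cardinal would belong to $S_0\cap A_\xi'$, which has been exhausted. If this run has a long piece, ending at $\delta$, put $\xi^*=\xi+\omega^{g(\delta)}$, a local kind. Otherwise put $\xi^*=\xi$. Assign labels as follows, where $\delta$ is the endpoint of the long piece in question.
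\begin{center}\small
\begin{tabular}{l|ll}
run through & long piece & short pieces\\ \hline
$S_\eta\cap A_\xi'$ & $\kind{\xi^*,\eta+\omega^{g(\delta)}}$ & $\kind{\xi^*,\eta}$\\
$A_\xi$ & $\xi^*$ & $\xi$
\end{tabular}
\end{center}
Each piece ends at a point of the kind that labels it. In the first row, when $\xi^*\neq\xi$, this uses lemma \ref{L.strong} and the point of $A_{\xi^*}$ occurring later in the phase. The last label is terminal, since $g(\infty)=1$.

\smallskip\noindent\emph{The labels weakly decrease.}
This is clear within a run, and the labels in the first row exceed those in the second. Suppose that the run for $\eta$ is followed by a run for $\bar\eta<\eta$, with a long piece ending at $\delta$. Then $\bar\eta+\omega^{g(\delta)}\leq\eta$. For otherwise $\delta\in S_\eta'$ by lemma \ref{L.sum}, and lemma \ref{L.strong} would give points of $S_\eta\cap A_\xi'$ beyond the run that exhausted this class.

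Finally, every label in the phase of $\xi$ is at least $\xi$. Every later label is at most $\xi$, by lemma \ref{L.kinds}(1), since $A_\xi$ has been exhausted.

\smallskip\noindent\emph{A piece labelled $K$ has type $\sigma(K)$, or $\tau(K)$ if it is the last.}
In the phase of $\xi$, no class $A_{\bar\xi}$ with $\bar\xi\in\Xi$ and $\bar\xi>\xi$ meets any piece. A short piece ends at the least $K$-point above its left end, so lemma \ref{L.tight}(2) applies to it.

The interior of a long piece is $K$-tight. In the run through $A_\xi$, this is because $K>\xi$ and there are no strong cardinals. In the run through $S_\eta\cap A_\xi'$, again $K>\xi$. If $\zeta\in H$ and $S_\zeta$ has a point in the interior, then that point lies in $A_\xi'$ by lemma \ref{L.strong}, and so $\zeta\leq\eta<\eta+\omega^{g(\delta)}$. In both cases $g(\delta)=c(K)$, so lemma \ref{L.tight}(1) gives the claim.

\smallskip
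It remains to bound the length of the sequence of labels. The short pieces of one run all have the same label $K$, and $\sigma(K)^\ell=\sigma(K)^{2\ell}$. While a run has more than $2\ell$ of these labels, delete $\ell$ of them. This does not change the product of the types, and the shortened sequence is still witnessed by the remaining cuts. We arrive at a true normal axiom $\Phi$ with $\tau(\Phi)=\tp(V)$. Its length is at most $(2\ell+1)|\Xi|(|H|+1)$, and its entries come from a finite set computed from $\Xi$ and $H$. Let $\mathcal P$ consist of all the normal axioms meeting these bounds.
\end{proof}

The last step is where nonstandard numbers are disposed of. In a nonstandard model a run may have nonstandardly many short pieces, but the axiom $\Phi$ that results is standard.

\begin{proof}[Proof of the main theorem]
Statement (1) and the order type are theorem \ref{T.scale}. For (2), let $\varphi$ have rank $k$, and compute
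$$\mathcal P_\varphi=\{\Psi\in\mathcal P\mid\varphi\in\tau(\Psi)\}.$$
By theorem \ref{T.decompose}, $\ZFC+\varphi$ proves that some member of $\mathcal P_\varphi$ is true. So if this set is empty, $\ZFC$ refutes $\varphi$. Otherwise let $\Phi$ be its least member. Then $\varphi\refl\Phi$ by theorem \ref{T.scale}.

Conversely, assume $\Phi$. Pass to $V_\theta$ for the least inaccessible $\theta$ with $V_\theta\models\Phi$, or remain in $V$ if there is none. By theorem \ref{T.minimal}, this universe has type $\tau(\Phi)$, and so it satisfies $\varphi$. Thus $\Phi\refl\varphi$.

Any two pattern sentences are now comparable under $\refl$, with the refutable sentences on top, and hence comparable in consistency strength. A strictly descending sequence of strengths would give a strictly descending sequence of normal axioms, which is impossible.

Finally, suppose that $\kappa$ is huge, with embedding $j:V\to M$. Then $\kappa$ is Vop\v enka \cite[\S24]{Kanamori}, also in $M$, and it is supercompact in $M_{j(\kappa)}$. So stationarily many $\beta<\kappa$ have the top grade in $V_\kappa$, and therefore every $S_\eta$ is unbounded there. The kinds $\kind{0,\eta}$ are cofinal among all kinds, so by lemma \ref{L.place} every normal axiom holds in some $V_\theta$.

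If a huge cardinal is consistent, therefore, so is every normal axiom. Their strengths are distinct by (1) and the second incompleteness theorem. And $\ZFC$ proves $\varphi$ just in case the algorithm reports that $\neg\varphi$ is refutable.
\end{proof}

One consequence is that no pattern sentence has the double-jumping property discussed in \cite{Hamkins,Koellner}. For we have either $\neg\varphi\refl\varphi$ or $\varphi\refl\neg\varphi$. In the first case $\ZFC+\varphi$ is equiconsistent with $\ZFC$, and in the second $\ZFC+\neg\varphi$ is. Since $\refl$ also transfers the existence of transitive models, the pattern sentences are likewise prewellordered in the transitive-model hierarchy of \cite{Hamkins}.

\section{Theories with infinitely many axioms}

The consistency statement of an infinite theory depends on how the axioms are enumerated, and the cautious enumerations of \cite{Hamkins} show that even $\ZFC$ has presentations of incomparable strength. Interpretability and inclusion of consequences do not depend on the presentation. For these orders the theorem extends to infinite theories, with no requirement that they be natural.

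\begin{theorem}
Let $T$ and $U$ be any sets of pattern sentences. Then one of $\ZFC+T$ and $\ZFC+U$ proves every statement about $V_{\omega+\omega}$ that the other proves. In particular, their arithmetic and projective consequences are nested. The theories $\ZFC+T$ with $T$ computably enumerable are prewellordered by interpretability.
\end{theorem}

\begin{proof}
Inconsistent theories lie on top in both senses, so assume consistency. Let $I(T)$ be the set of normal axioms $\Phi$ such that $\varphi\refl\Phi$ for some finite conjunction $\varphi$ from $T$. This is an initial segment of the normal axioms, and the initial segments of a well-order are well-ordered by inclusion.

Suppose $I(T)\subseteq I(U)$. Every finite conjunction $\varphi$ from $T$ has its normal form in $I(U)$, and so $\psi\refl\varphi$ for some finite conjunction $\psi$ from $U$. As $V_{\omega+\omega}$ is the same in $V$ and in each $V_\theta$, the first claim follows.

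Moreover, every finite part of $\ZFC+T$ is interpretable in $\ZFC+U$. Orey's compactness theorem \cite{Orey} states that a computably enumerable theory is interpretable in a reflexive computably enumerable theory, such as $\ZFC+U$, as soon as each of its finite parts is. So $I(T)\subseteq I(U)$ implies interpretability, which gives both linearity and wellfoundedness.
\end{proof}

This verifies, for the pattern language, Steel's claim about nested consequences and Koellner's claim about interpretability.

\section{How much more can the language say?}

The reduction to normal form used nothing about large cardinals beyond lemma \ref{L.classical}. So it applies to any finite list of notions that can be graded in the same manner. Here is a sample.

\begin{theorem}
Fix $r$, and add predicates for ``$\kappa$ is $\Pi^1_n$-indescribable,'' ``$\kappa$ has Mitchell order at least $n$,'' and ``$\kappa$ is $(\kappa+n)$-strong,'' for $2\leq n\leq r$. The main theorem remains true, with $16$ replaced by the new number of grades.
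\end{theorem}

\begin{proof}
In the table of grades, insert the indescribability columns before the measurable column. After that column insert the Mitchell order columns, and then the $(\kappa+n)$-strongness columns. Each column implies the one before, and the new predicates depend only on $V_{\kappa+\omega}$.

For lemma \ref{L.classical}(3), it remains to see that each column reflects the preceding one within the same row. Indescribability for $\Pi^1_n$ is a $\Pi^1_{n+1}$ property, and a measurable $\kappa$ is $\Pi^1_r$-indescribable in its ultrapowers. In the ultrapower by a normal measure of order $n$, the Mitchell order of $\kappa$ is $n$. If $j:V\to M$ witnesses $(\kappa+2)$-strongness, then $M$ contains all measures on $\kappa$, and $\kappa$ has Mitchell order at least $r$ there. If $j$ witnesses $(\kappa+n+1)$-strongness, then $\kappa$ is $(\kappa+n)$-strong in $M$. In each case the row is preserved as before.
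\end{proof}

Strong compactness can be added if we adopt the Ultrapower Axiom as part of the base theory. That axiom passes to $V_\theta$ for inaccessible $\theta$, and Goldberg \cite{Goldberg} proved from it that the strongly compact cardinals are exactly the supercompact cardinals and the measurable limits of supercompact cardinals. So the new predicate is definable from the old ones, and linearity and wellfoundedness persist.

But there is a firm limit. It is no accident that the proof of linearity came with an algorithm.

\begin{observation}
Assume that $\ZFC+\Con(\ZFC)$ is consistent. If a class of sentences is closed under negation and linearly preordered by consistency strength, then some algorithm halts on all its members and separates the provable ones from the refutable ones.
\end{observation}

\begin{proof}
Given $\varphi$, search for a proof in $\ZFC$ of $\Con(\ZFC+\varphi)\to\Con(\ZFC+\neg\varphi)$ or of its converse. One of these will be found. If $\varphi$ is provable, it cannot be the first, for then $\ZFC$ would prove $\neg\Con(\ZFC)$. Likewise, if $\varphi$ is refutable, it cannot be the second.
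\end{proof}

Suppose, for instance, that we let the pattern language say that two finite sets have the same size. This defines addition on $\omega$. Quantification over finite sets then defines divisibility, and hence multiplication. The provable and refutable sentences of arithmetic are computably inseparable, and so the enlarged language contains a sentence incomparable with its own negation. One may count large cardinals modulo any fixed number, therefore, but comparing two counts brings nonlinearity back.

I do not claim that the pattern sentences exhaust the natural hypotheses. The theorem does not explain why the basic notions reflect one another in the first place, and it does not reach combinatorial statements such as the proper forcing axiom. What it shows is that once the basic notions are in line, everything that can be said about their arrangement is in line too. Let me close by asking how far this goes.

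\begin{question}
Do linearity and wellfoundedness persist when one adds predicates for the extendible and the huge cardinals, or the binary relation ``$\kappa$ is $\lambda$-supercompact''? Do they persist when one adds a predicate for the cardinals at which the generalized continuum hypothesis holds?
\end{question}

The first additions would need a finer analysis of what is lost in passing to $V_\theta$. The last would bring forcing and inner models into the reduction to normal form.

\end{document}
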